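\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sK}{\mathsf K}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
\newcommand{\QCA}{\operatorname{QCA}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Simp}{\operatorname{Simp}}
\newcommand{\Circ}{\operatorname{Circ}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Translation invariant deformations]{On translation invariant deformations of quantum cellular automata}
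\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
For an integer $d\geq 2$, let $\cA=\cA_d$ be the algebraic tensor product of copies of $M_d(\mathbb C)$ indexed by $\Z$, and let $T$ be the translation by one site to the right. The $*$-automorphisms of $\cA$ commuting with $T$ are called quantum cellular automata \cite{SW}. They form a group $\QCA_d$. In \cite{GNVW}, Gross, Nesme, Vogts and Werner attached to an automaton a positive rational number, its index, and deformed every automaton of index one to the identity. Their deformation groups the sites into blocks, and commutes only with a power of $T$. We show that the deformation can be made to commute with $T$ itself, once finitely many idle copies of the chain are added. We also identify the group of deformation classes when no copies are added.

For $I\subset\Z$, write $\cA_I$ for the algebra of the sites in $I$. An automaton $\alpha$ has {\em range} at most $r$ if $\alpha^{\pm1}(\cA_{\{0\}})\subset\cA_{[-r,r]}$; this always holds for some $r$. A {\em deformation} is a path $\alpha_t$ in $\QCA_d$ of bounded range such that $\alpha_t(a)$ is continuous for every $a$. Denote the group of deformation classes by $\pi_0\QCA_d$.

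Let $u\in\cA$ be a unitary whose translates commute with each other. Conjugation by the formal product $\prod_{j\in\Z}T^j(u)$ is an automaton $\lambda_u$, which we call a {\em layer}. A finite product of layers is a {\em circuit}. Thus all our circuits are translation invariant, layer by layer. Since $\alpha\lambda_u\alpha^{-1}=\lambda_{\alpha(u)}$, they form a normal subgroup $\Circ_d$.

\begin{thm}\label{thm:main}
An automaton $\alpha\in\QCA_d$ has index one if and only if $\alpha\otimes\id^{\otimes k}\in\QCA_{d^{k+1}}$ is a circuit for some $k\geq0$. Consequently, $\alpha,\beta\in\QCA_d$ have the same index if and only if $\alpha\otimes\id^{\otimes k}$ can be deformed to $\beta\otimes\id^{\otimes k}$ for some $k$.
\end{thm}

The second statement follows from the first. Indeed, write $u=e^{ih}$ with $h$ a self-adjoint polynomial in $u$. Then the layers of the unitaries $e^{ith}$ deform the identity to $\lambda_u$. In other words, a circuit is the evolution under a piecewise constant Hamiltonian $\sum_jT^j(h(t))$ whose terms commute at each time $t$.

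Now let $\Sigma_d$ be the full shift on $d$ letters. Its automorphisms, the classical reversible cellular automata, can be quantized. Let $\Simp(\Sigma_d)$ be the group generated by the simple automorphisms of Nasu (cf. \ref{ss:shifts} and \ref{ss:quantization} below).

\begin{thm}\label{thm:components}
Quantization induces isomorphisms
$$\Aut(\Sigma_d)/\Simp(\Sigma_d)\;\cong\;\QCA_d/\Circ_d\;\cong\;\pi_0\QCA_d .$$
\end{thm}

Here is an outline of the argument. By Theorem \ref{thm:components}, it is enough to treat a classical automaton $\varphi$. It is represented by a loop in the cyclic nerve of the category of nonnegative integer matrices. Every square matrix along the loop is a positive matrix of rank one plus a nilpotent one. If negative entries are allowed, the nilpotent parts can be contracted. The contraction becomes nonnegative when the rank one parts are made large. Dynamically, this produces a circuit on a larger shift that acts as $\varphi$ when an auxiliary track carries one constant word. Such circuits cancel $\varphi$ over all the words of period one. Over a word of longer period, the track itself groups the sites into blocks, and we finish by descending induction on the period.

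The classifications by the index in \cite{GNVW} and, for matrix product unitaries, in \cite{CPSV} allow blocking. To our knowledge it has been open whether blocking can be avoided, even with ancillas. The automaton $\alpha\otimes\alpha^{-1}$ is always a circuit \cite{ANW}, but its second factor is not idle. The closest earlier result is due to Vanrietvelde, Mestoudjian and Arrighi \cite{VMA}. They decompose an automaton, invariantly under translation, into nearest neighbour steps between chains with superselection sectors. Such a decomposition exists for every value of the index, so it does not by itself give a deformation. The chains of subalgebras in \ref{ss:quantum} are a form of it. On the classical side, automata of index one were known to be generated by elements of finite order after passing to a power of the shift (Wagoner \cite{W3}; see also Kari \cite{K}). Theorem \ref{thm:classical} below keeps the shift and adds idle tracks instead.

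The number $k$ that we obtain depends on $\alpha$, and we do not decide whether $k=0$ always suffices. By Theorem \ref{thm:components}, this is equivalent to the statement that the inert automorphisms of $\Sigma_d$ are generated by simple ones. That is an old problem of symbolic dynamics; its analogue for general mixing shifts of finite type has a negative answer \cite{KRW}.

\subsection{Edge shifts}\label{ss:shifts}
Our reference is \cite{LM}. A matrix $R$ over $\Z_+=\{0,1,\ldots\}$ is regarded as a set of edges, $R_{ij}$ of them going from $i$ to $j$. For a square matrix $A$, let $X_A$ be the space of bi-infinite paths, with the shift $(\sigma x)_i=x_{i+1}$. Thus $\Sigma_d=X_{(d)}=\sA^\Z$, where $\sA$ is an alphabet of $d$ letters. A {\em conjugacy} is a homeomorphism commuting with the shifts.

A {\em gate} of $X_A$ is a homeomorphism $g$ that changes only the coordinates in a fixed finite set. By continuity it is given by a permutation of the words on a finite interval, called its {\em window}. Put $g^{(j)}=\sigma^{-j}g\sigma^j$. If all the $g^{(j)}$ commute, their product is well defined: to compute a coordinate, apply first the finitely many factors that can change it. This product is an automorphism of finite order, again called a {\em layer}. Finite products of layers are {\em circuits}. Conjugacies are sliding block codes, so they carry gates to gates and circuits to circuits.

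A permutation of edges that preserves their endpoints defines a layer. The automorphisms obtained from these by a conjugacy are called {\em simple} \cite{N}. They generate a group $\Simp(X_A)$. Edge shifts and conjugacies modulo these groups form a groupoid $\mathbf S$.

Let $R$, $S$ be matrices over $\Z_+$ for which $RS$ and $SR$ are defined. Identify the edges of $RS$ with the paths $rs$, and the edges of $SR$ with the paths $sr$, preserving endpoints. This gives an {\em elementary conjugacy}
\begin{equation}\label{eq:elementary}
c(R,S):X_{RS}\to X_{SR},\qquad (r_ns_n)_n\mapsto(s_nr_{n+1})_n .
\end{equation}
Its class in $\mathbf S$ does not depend on the identifications. We use two classical results.

\begin{thm}[Williams; {\cite[Theorem 7.1.2]{LM}}]\label{thm:williams}
Every automorphism of $\Sigma_d$ is a composition of elementary conjugacies and their inverses, in which no square matrix $RS$ or $SR$ has a zero row or column.
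\end{thm}

These square matrices are primitive, because their shifts are mixing. Each has $d$ as a simple eigenvalue and no other nonzero eigenvalue, because $RS$ and $SR$ have the same nonzero spectrum.

\begin{lemma}[Krieger; {\cite[Lemma 10.1.8]{LM}}]\label{lem:marker}
Let $\sK$ be a finite alphabet and $N\geq2$. There is a clopen set $F\subset\sK^\Z$ such that the sets $M(w)=\{i:\sigma^iw\in F\}$ have the following properties. Distinct elements of $M(w)$ are at distance at least $N$. If $\dist(i,M(w))\geq N$, then the word $w_{[i-N,i+N]}$ has a period smaller than $N$.
\end{lemma}

\subsection{The classical index}
We need the index for maps that do not commute with $\sigma$. A bijection $f$ of $\sA^\Z$ has {\em range} at most $r$ if the $i$th coordinates of $f(x)$ and $f^{-1}(x)$ are functions of $x_{[i-r,i+r]}$ for every $i$. These functions are the {\em local rules} at $i$. We always take $r\geq1$. Say that $f$ {\em splits at} $i$ if it is the product of a bijection of $\sA^{(-\infty,i)}$ and a bijection of $\sA^{[i,\infty)}$. An {\em $a$-ray} is the set of all $x$ with a prescribed restriction $x_{<a}$. The next lemma is essentially contained in \cite{K} and \cite{GNVW}.

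\begin{lemma}\label{lem:cut}
Let $f$ have range at most $r$, and let $i\in\Z$.
\begin{enumerate}
\item There is a number $\iota(f)>0$ such that, whenever $b-a\geq r$, the preimage of an $a$-ray is the union of exactly $\iota(f)d^{b-a}$ $b$-rays. It is determined by the local rules of $f^{-1}$ on $[i-2r,i)$.
\item If $\iota(f)=1$, there is a gate $g$ with window $[i-3r,i+3r)$ such that $gf$ splits at $i$. It is obtained from the local rules of $f^{-1}$ on $[i-2r,i+2r)$ by a recipe independent of $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=f(x)$. Then $x_{<i}$ determines $\eta=y_{<i-r}$, and $x_{\geq i}$ determines $\theta=y_{\geq i+r}$. Let $L(\eta)$ be the set of all $x_{<i}$ giving $\eta$, and $L'(\theta)$ the set of all $x_{\geq i}$ giving $\theta$. The map $f$ identifies $L(\eta)\times L'(\theta)$ with $\sA^{[i-r,i+r)}$. Hence $|L(\eta)|\,|L'(\theta)|=d^{2r}$ for all $\eta,\theta$, and $\ell_i=|L(\eta)|$ does not depend on $\eta$. Counting in two ways the $(i+1)$-rays in the preimage of an $(i-r)$-ray gives $\ell_id=d\ell_{i+1}$. So $\iota(f)=\ell_i/d^r$ has the required property.

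An element of $L(\eta)$ is determined by its restriction to $[i-2r,i)$, since $\eta$ determines $x_{<i-2r}$. The set of these restrictions depends only on $\eta_{[i-3r,i-r)}$ and on the local rules of $f^{-1}$ on $[i-2r,i)$. This completes (1). The same applies to $L'(\theta)$ and $[i,i+2r)$.

If $\iota(f)=1$, order these restrictions lexicographically, and so identify $L(\eta)$ with $\sA^{[i-r,i)}$ and $L'(\theta)$ with $\sA^{[i,i+r)}$. Let $g$ replace $y_{[i-r,i+r)}$ by the two words corresponding to $x_{<i}$ and $x_{\geq i}$. This is the required gate.
\end{proof}

By (1), $\iota$ is multiplicative under compositions and direct products, and is not changed by grouping the sites into blocks. Layers have finite order, so circuits have $\iota=1$. The automorphisms of $\Sigma_d$ with $\iota=1$ are called {\em inert}. For a prime $p$ dividing $d$, let $s_p$ be the shift of the first factor of $\Sigma_d=\Sigma_p\times\Sigma_{d/p}$. Then $\iota(s_p)=p^{-1}$.

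\subsection{Quantization}\label{ss:quantization}
The algebra $\cA$ acts faithfully on the vector space with basis $\Sigma_d$. The locally constant functions form a maximal abelian subalgebra $\cD$. Gates act by permutation operators belonging to $\cA$, and together with $\cD$ they generate $\cA$. Therefore conjugation by $\varphi\in\Aut(\Sigma_d)$ is an automaton $\widehat\varphi\in\QCA_d$. The homomorphism $\varphi\mapsto\widehat\varphi$ takes layers to layers, and direct products to tensor products.

We use only the following properties of the index of \cite{GNVW}. It is a homomorphism $\ind:\QCA_d\to\mathbb Q_{>0}$, it is constant along deformations, it satisfies $\ind(\alpha\otimes\id)=\ind\alpha$, and, for one of the two possible orientation conventions, $\ind\widehat s_p=p^{-1}$.

\section{Classical automata of index one}
\subsection{Definitions}
A homeomorphism of $\sA^\Z$ commuting with $\sigma^n$ is the same thing as an automorphism of the full shift on $\sA^n$. We call it an {\em $n$-circuit} if it is a circuit of that shift.

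\begin{definition}
A homeomorphism $\varphi$ of $\sA^\Z$ commuting with $\sigma^n$ is {\em $n$-trivial} if, for some $k$, the map $\varphi\times\id$ of $(\sA\times\sA^k)^\Z$ is an $n$-circuit.
\end{definition}

The product of an $n$-circuit with an identity map is an $n$-circuit. So $k$ may always be increased, and the $n$-trivial maps form a normal subgroup of the centralizer of $\sigma^n$. For the same reason, to prove $n$-triviality one may add to each block an idle alphabet whose size is any power of $d$.

\begin{thm}\label{thm:classical}
Every $\varphi\in\Aut(\Sigma_d)$ with $\iota(\varphi)=1$ is $1$-trivial.
\end{thm}

Section \ref{s:groupoid} contains the algebra needed for this. In section \ref{s:proof} we turn it into a family of automata and prove the theorem.

\section{The groupoid $\Pi(\bC)$}\label{s:groupoid}

In this section matrices act on row vectors, and all morphisms are composed from left to right. For a category $\bC$, let $\Pi(\bC)$ be the following groupoid. Its objects are the endomorphisms in $\bC$. It is generated by arrows $[R,S]:RS\to SR$, subject to the relations
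\begin{equation}\label{eq:triangle}
[R_1,R_2S]\,[R_2,SR_1]=[R_1R_2,S].
\end{equation}
In particular $[1,A]$ is an identity arrow. This is the fundamental groupoid of the cyclic nerve of $\bC$. For matrices, \eqref{eq:triangle} is a form of the triangle identities of Wagoner \cite{W2}.

Let $\Mat(\Z_+)$ be the category of matrices over $\Z_+$. Formula \eqref{eq:elementary} defines a functor
$$c:\Pi(\Mat(\Z_+))\to\mathbf S ,$$
because both sides of \eqref{eq:triangle} send $(r^1_nr^2_ns_n)_n$ to $(s_nr^1_{n+1}r^2_{n+1})_n$.

A {\em central element} $z$ of a category is a natural endomorphism of the identity functor. For a loop $\gamma$, written as a word in the generators, let $z_*\gamma$ be the loop obtained by replacing each $[R,S]$ by $[R,zS]$.

\begin{lemma}\label{lem:central}
Let $\bC\subset\bC'$ be categories with the same objects, and let $\gamma$ be a loop in $\Pi(\bC)$ that becomes trivial in $\Pi(\bC')$. There is a finite set $\Phi$ of morphisms of $\bC'$ with the following property. Let $z$ be a central element of the full subcategory of $\bC'$ on the sources and targets of $\Phi$. If $zR\in\bC$ for all $R\in\Phi$, then $(z^3)_*\gamma$ is trivial in $\Pi(\bC)$.
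\end{lemma}

\begin{proof}
The triviality of $\gamma$ follows from finitely many relations among finitely many generators. Let $\Phi$ consist of the entries and endpoints of these generators, and of the identities of the objects involved. For each endpoint $A$, consider the loop $\tau_A=[z,z^2A]$ at $z^3A$. Relation \eqref{eq:triangle} for the triples $(z,zR,zS)$ and $(zR,z,zS)$ gives, in $\Pi(\bC)$,
\begin{equation}\label{eq:tau}
\tau_{RS}\,[zR,z^2S]=[z^2R,zS]=[zR,z^2S]\,\tau_{SR}.
\end{equation}
Put $\Psi[R,S]=\tau_{RS}^{-1}[zR,z^2S]$. By \eqref{eq:tau} and the relation for $(zR_1,zR_2,zS)$,
$$\Psi[R_1,R_2S]\,\Psi[R_2,SR_1]=\tau_{R_1R_2S}^{-2}\,[z^2R_1R_2,zS]=\Psi[R_1R_2,S].$$
Thus $\Psi$ respects the chosen relations, and $\Psi(\gamma)$ is trivial. If $R,S\in\bC$, the relation for $(z,R,z^2S)$ shows that $\Psi[R,S]=[R,z^3S]$. Hence $\Psi(\gamma)=(z^3)_*\gamma$.
\end{proof}

\subsection{Matrices with a Perron projection}
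Let $\Lambda=\Z[1/d]$. Define a category $\bD$ as follows. An object is an idempotent matrix $e$ of rank one with positive entries in $\Lambda$. A morphism $e\to e'$ is a matrix $R$ over $\Lambda$ such that $eR=Re'$ and $eR$ has positive entries. The entries of $R$ itself may be negative.

The ring $\Lambda$ is a principal ideal domain. For each $e$ choose a positive generator $u$ of its row module, taking $u=1$ for $e=(1)$. Then $e=vu$ for a positive column $v$ over $\Lambda$, and $uv=1$. For a morphism $R:e\to e'$ we have
$$uR=\rho(R)u',\qquad Rv'=\rho(R)v$$
with $0<\rho(R)\in\Lambda$. The rule $[R,S]\mapsto\rho(R)$ defines a functor $\rho:\Pi(\bD)\to\mathbb Q_{>0}$.

Let $\varphi\in\Aut(\Sigma_d)$. Theorem \ref{thm:williams} gives a loop $\gamma$ at $(d)$ with $c(\gamma)=\varphi$. To each vertex $A$ of $\gamma$ attach $e=d^{-m}A^m$, where $m$ is large. This is an object of $\bD$, and $Ae=de$. The matrices $R,S$ of $\gamma$ are then morphisms of $\bD$, so $\gamma$ is also a loop in $\Pi(\bD)$. Since $\rho(R)\rho(S)=d$, every $\rho(R)$ is a unit of $\Lambda$.

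\begin{lemma}\label{lem:rho}
$\rho(\gamma)=\iota(\varphi)^{-1}$. In particular, $\iota(\varphi)$ is a unit of $\Lambda$.
\end{lemma}

\begin{proof}
Give an $a$-ray of $X_A$ the mass $d^{-a}v_i$, where $i$ is the vertex at which $x_{<a}$ ends. As $Av=dv$, the mass extends additively to finite unions of rays. The conjugacy $c(R,S)$ maps this ray onto a disjoint union of $a$-rays, $R_{ij}$ of which end at $j$. So it multiplies masses by $\rho(R)$, and $\varphi$ multiplies them by $\rho(\gamma)$. By Lemma \ref{lem:cut}, $\varphi^{-1}$ multiplies them by $\iota(\varphi)$.
\end{proof}

The following is a variant of Wagoner's theorem on matrices over principal ideal domains \cite{W4}. We give a direct proof.

\begin{proposition}\label{prop:contract}
If $\iota(\varphi)=1$, then $\gamma$ is trivial in $\Pi(\bD)$.
\end{proposition}

\begin{proof}
Every morphism $R:e\to e'$ of $\bD$ factors in $\bD$ as a surjection followed by an injection. Indeed, its image is the direct sum of $\Lambda\rho(R)u'$ and a free module killed by $e'$. There are objects of every size: take $v=(1,\ldots,1)^t$ and any positive row $u$ over $\Lambda$ with sum one. Identify the image with the module of such an object, respecting the two summands and sending $\rho(R)u'$ to a positive vector.

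Choose such a factorization $A=PQ$ for every vertex $A$ of $\gamma$. Let $[R,S]$ be a generator occurring in $\gamma$, with $RS=PQ$ and $SR=P'Q'$. Factor also $R=R_eR_m$ and $S=S_eS_m$, the first factors being surjective and the second injective. Comparing kernels and images, we find unique morphisms $p,q,p',q'$ of $\bD$ with
$$P=R_ep,\quad Q=qS_m,\qquad P'=S_ep',\quad Q'=q'R_m .$$
By cancellation, $pq=R_mS_e$ and $p'q'=S_mR_e$. Relation \eqref{eq:triangle} now gives
\begin{align*}
[P,Q]\,[qp',q'p]
&=[R_e,R_mS]\,[p,qp'q']\,[q,p'q'p]\,[p',q'pq]\\
&=[R_e,R_mS]\,[R_mS_e,S_mR_e]\,[p',q'pq]\\
&=[R_e,R_mS]\,[R_m,SR_e]\,[S_e,S_mR]\,[p',q'pq]\\
&=[R,S]\,[P',Q'].
\end{align*}
So $\gamma$ is conjugate to a loop in which each vertex $A$ is replaced by $QP$, the restriction of $A$ to its image.

A high power of $A$ has rank one. After finitely many repetitions, therefore, all the vertices equal $(d)$, and all the generators are of the form $[t,d/t]$ with $t$ a positive unit of $\Lambda$. By \eqref{eq:triangle}, the map $t\mapsto[t,d/t]$ is a homomorphism. Hence the resulting loop equals $[\rho(\gamma),d/\rho(\gamma)]$, which is trivial by Lemma \ref{lem:rho}.
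\end{proof}

\section{Proof of Theorem \ref{thm:classical}}\label{s:proof}

A {\em family} over a finite alphabet $\sK$ is an automorphism of a full shift $(\sA\times\sK)^\Z$ of the form
$$\beta(x,w)=(\beta_w(x),w).$$
If $w$ has period $n$, the fibre $\beta_w$ commutes with $\sigma^n$. The proof rests on two facts about families.

\begin{proposition}\label{prop:family}
Let $\varphi\in\Aut(\Sigma_d)$ and $\iota(\varphi)=1$. There are alphabets $\sB$ and $\sK\ni0$, whose sizes are powers of $d$, and a family $\beta$ on $((\sA\times\sB)\times\sK)^\Z$ such that:
\begin{itemize}
\item $\beta$ is a circuit;
\item its fibre over the constant sequence $0^\infty$ is $\varphi\times\id$;
\item its fibre over any other periodic sequence, of least period $n$, is $n$-trivial.
\end{itemize}
\end{proposition}

Note that the layers of the circuit $\beta$ are not required to be families.

\begin{proof}
Let $\gamma$ be the loop of $\varphi$. Apply Proposition \ref{prop:contract} and Lemma \ref{lem:central} to $\bD$ and its subcategory of matrices over $\Z_+$. For powers $b,k$ of $d$, consider the central element
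$$z=b\,(1+(k-1)e).$$
Choose $b$ so that $be$, $bR$ and $beR$ are integral for the finitely many objects and morphisms in question. Since $eR$ is positive, the matrices $zR=bR+(k-1)beR$ are nonnegative for large $k$. The element $z^3$ has the same form as $z$, with $b^3,k^3$ in place of $b,k$. After renaming, we may assume that $z_*\gamma$ is trivial in $\Pi(\Mat(\Z_+))$ and that all the matrices $be$ along $\gamma$ are integral.

Take $|\sB|=b$ and $\sK=\{0,\ldots,k-1\}$. Write $z=\sum_{j\in\sK}z_j$, where $z_0=b\cdot1$ and $z_j=be$ for $j\neq0$. This colours by $\sK$ the edges of all the matrices $zA$ and $zS$ along $z_*\gamma$. The edges of colour $0$ are pairs consisting of an edge of $A$, or of $S$, and a letter of $\sB$. In defining $c(R,zS)$, choose identifications that preserve colours. In colour $0$, choose those used for $\varphi$, multiplied by the identity of $\sB$. By \eqref{eq:elementary}, each of these conjugacies preserves the sequence of colours. At the base vertex there are $bd$ edges of each colour, which we identify with $\sA\times\sB$. So the composition is a family $\beta$ whose fibre over $0^\infty$ is $\varphi\times\id$. It is a product of simple automorphisms, because $z_*\gamma$ is trivial.

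Let $w\neq0^\infty$ have least period $n$, and put $D=(bd)^n$. Group the sites into blocks of length $n$. The fibre of $X_{zA}$ over $w$ becomes the edge shift of
$$(z_{w_0}A)\cdots(z_{w_{n-1}}A)=b^nA^ne=De .$$
On this fibre, $c(R,zS)$ is an elementary conjugacy $c(R,S_w)$, where
$$S_w=(z_{w_0}S)\,R\,(z_{w_1}S)\cdots R\,(z_{w_{n-1}}S).$$
Thus $\beta_w=c(\gamma_w)$, where $\gamma_w$ is obtained from $\gamma$ by replacing each $[R,S]$ by $[R,S_w]$. Let $R:e\to e'$ and $t=\rho(R)$. One of the factors of $S_w$ contains an idempotent, so $S_w=v'su$ for a scalar $s$. The equation $RS_w=De$ gives $s=D/t$. Relation \eqref{eq:triangle} for the triples $(R,v',su)$ and $(v,t,su)$ gives
$$[R,S_w]\,[v',Du']=[tv,su]=[v,Du]\,[t,D/t].$$
All the matrices here are nonnegative. Since $\rho(\gamma)=1$, it follows that $\gamma_w$ is trivial in the groupoid of nonnegative matrices over $\Lambda$. Apply Lemma \ref{lem:central} again, with a large power of $d$ as the central element. We find a power $m$ of $d$ such that $m_*\gamma_w$ is trivial in $\Pi(\Mat(\Z_+))$. But $c(m_*\gamma_w)$ is the class of $\beta_w\times\id$, with an idle alphabet of size $m$ in each block. Hence $\beta_w$ is $n$-trivial.
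\end{proof}

\begin{proposition}\label{prop:fibres}
Let $\beta$ be a family on $(\sA\times\sK)^\Z$. Suppose that $\beta_w$ is $n$-trivial for every $n$ and every $w$ of least period $n$. Then the automorphism $\beta\times\id$ of $(\sA\times\sK\times\sA^k)^\Z$ is a circuit for some $k$.
\end{proposition}

\begin{proof}
Let $\beta$ have range at most $r$, and put $N=6r$. Call a sequence {\em short} if it has a period smaller than $N$. There are finitely many of them. Replacing $\sA$ by $\sA\times\sA^k$, which does not change the range, we may assume that $\beta_p$ is an $n$-circuit for each short $p$ of least period $n$. We will show that $\beta$ is then a circuit. Take $M(w)$ as in Lemma \ref{lem:marker}, and call its elements markers.

By Lemma \ref{lem:cut}, $\iota(\beta_w)$ can be computed from $w_{[i-3r,i+3r)}$ for any $i$. Splicing two sequences shows that it does not depend on $w$. It equals one for short $w$, hence for all $w$. For each marker $i$, take the gate that Lemma \ref{lem:cut} attaches to $\beta_w$ and $i$. These gates have disjoint windows and depend locally on $w$. So their product is a family $\kappa$ which is a layer. The window at one marker lies entirely on one side of any other marker. Therefore $(\kappa\beta)_w$ splits at every marker.

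Two short sequences that agree on $2N$ consecutive sites are equal, by the theorem of Fine and Wilf. So if all the sites of an interval $[j,j']$ are at distance at least $N$ from $M(w)$, then $w$ agrees on $[j-N,j'+N]$ with a single short sequence.

Choose a representative $p$ of each orbit of short sequences, and let $n$ be its least period. Write $\beta_p$ as a product of factors $\lambda=\prod_{j\in n\Z}g^{(j)}$, each consisting of commuting gates. Take $L\geq N$ such that the windows of all these $g$ lie in $[-L,L]$. For each factor $\lambda$, define a family $\widetilde\lambda$ by letting $\widetilde\lambda_w$ be the product of the $g^{(j)}$ over all $j$ with
$$\dist(j,M(w))>L,\qquad(\sigma^jw)_{[-N,N]}=p_{[-N,N]} .$$
If two such $j$ are separated by a marker, their gates have disjoint windows. If they are not, they are congruent modulo $n$ by the preceding paragraph. In both cases the gates commute. The condition on $j$ depends locally on $w$, so $\widetilde\lambda$ is a layer. Its fibres split at every marker.

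Let $\mu$ be the product of all the $\widetilde\lambda$, taken for each $p$ in the order of the factors of $\beta_p$. Far from the markers, $w$ agrees locally with a translate of one $p$. There the layers belonging to this $p$ reproduce $\beta_w$, while the other layers and $\kappa$ do nothing. Hence $\psi=\mu^{-1}\kappa\beta$ has the following properties for a large enough $L'$. Its range is at most $L'$, its fibres split at the markers, and $\psi_w(x)_i=x_i$ whenever $\dist(i,M(w))>L'$.

It follows that $\psi_w$ splits at every point of
$$M(w)\cup\{i:\dist(i,M(w))>2L'\}.$$
This set depends locally on $w$, and it divides $\Z$ into intervals of uniformly bounded length. So $\psi_w$ is a product of permutations of the words on these intervals. Consider the gate that applies this permutation to the interval starting at $0$, if there is one, and does nothing otherwise. Its translates commute, and their product is $\psi$. Thus $\psi$ is a layer, and $\beta=\kappa^{-1}\mu\psi$ is a circuit.
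\end{proof}

We can now prove Theorem \ref{thm:classical}. Let $\iota(\varphi)=1$. We claim that
\begin{equation}\label{eq:claim}
\text{if $\varphi$ is $n$-trivial for all $n\geq2$, then $\varphi$ is $1$-trivial.}
\end{equation}
Take $\beta$ from Proposition \ref{prop:family}. For $j\in\sK$, let $\beta^j$ be its conjugate by a permutation of $\sK$ sending $0$ to $j$. This is a circuit and a family. Its fibre over $j^\infty$ is $\varphi\times\id$, and its fibre over any other sequence of least period $n$ is $n$-trivial. Consider the family
$$\psi=(\varphi\times\id\times\id)\prod_{j\in\sK}(\beta^j)^{-1}.$$
Over a constant sequence, $\varphi\times\id$ is cancelled by exactly one factor and the other factors are $1$-trivial. Over a sequence of least period $n\geq2$, all the factors are $n$-trivial. By Proposition \ref{prop:fibres}, applied to the alphabet $\sA\times\sB$, the product of $\psi$ with an identity is a circuit. The $\beta^j$ are circuits, and the sizes of all the added alphabets are powers of $d$. This proves \eqref{eq:claim}.

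Let $\varphi$ have range at most $r$, and let $n\geq6r$. Compose $\varphi$ with the gates of Lemma \ref{lem:cut} at all the points of $n\Z$. Their windows are disjoint, and the result splits at all these points. So $\varphi$ is an $n$-circuit of two layers. Now use descending induction on $n$. If $\varphi$ is $m$-trivial for all $m>n$, apply \eqref{eq:claim} to $\varphi$ regarded as an automorphism of the full shift on $\sA^n$. It shows that $\varphi$ is $n$-trivial. The case $n=1$ is the theorem. \qed

\subsection{From quantum automata to classical ones}\label{ss:quantum}
Here we prove Theorem \ref{thm:components}. Consider $*$-subalgebras $\cP$ with $\cA_{<a}\subset\cP\subset\cA_{<b}$ for some $a,b$. Since $\cA_{<a}$ is a union of full matrix algebras, $\cP=\cA_{<a}\otimes C$ for a finite dimensional $C^*$-algebra $C\subset\cA_{[a,b)}$. For two such algebras $\cP\subset\cQ$, let $Z(\cP,\cQ)$ be the commutant of $\cP$ in $\cQ$, and let $I(\cP,\cQ)$ be the inclusion matrix of their finite dimensional parts. It is indexed by the minimal central projections, and
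$$Z(\cP,\cQ)=\bigoplus_{i,j}\operatorname{End}(E_{ij}),\qquad\dim E_{ij}=I(\cP,\cQ)_{ij},$$
where $E_{ij}$ are the multiplicity spaces. For $\cP\subset\cQ\subset\cR$, the multiplicity spaces of $\cP\subset\cR$ are $\bigoplus_jE_{ij}\otimes E'_{jl}$. So inclusion matrices multiply. Also, maximal abelian $*$-subalgebras of $Z(\cP,\cQ)$ and $Z(\cQ,\cR)$ together generate one of $Z(\cP,\cR)$.

Call $\cP$ a {\em past} if $\cP\subset T\cP$. Two pasts form a {\em step} $\cP\to\cQ$ if $\cP\subset\cQ\subset T\cP$. Any two pasts are joined by a chain of steps, taken in either direction. Indeed, there are steps $\cQ\to T\cQ$ and
$$\cP\vee T^j\cQ\to\cP\vee T^{j+1}\cQ ,$$
and $\cP\vee T^j\cQ$ equals $\cP$ for $j\ll0$ and $T^j\cQ$ for $j\gg0$. Automata take pasts to pasts.

\begin{lemma}\label{lem:onto}
Every $\alpha\in\QCA_d$ is congruent modulo $\Circ_d$ to some $\widehat\varphi$.
\end{lemma}

\begin{proof}
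A {\em diagonal} of a past $\cP$ is the algebra generated by the translates of a maximal abelian $*$-subalgebra of $Z(\cP,T\cP)$. Any two such subalgebras are conjugate by a unitary $u\in Z(\cP,T\cP)$. Distinct translates of $Z(\cP,T\cP)$ commute. So $\lambda_u$ is a layer, and it carries one diagonal to the other.

The two ends of a step $\cP\to\cQ$ have a diagonal in common. To see this, take maximal abelian $*$-subalgebras $m_1\subset Z(\cP,\cQ)$ and $m_2\subset Z(\cQ,T\cP)$. Then $m_1\vee m_2$ is maximal abelian in $Z(\cP,T\cP)$, and $m_2\vee Tm_1$ is maximal abelian in $Z(\cQ,T\cQ)$. Their translates generate the same algebra.

Now $\cD$ is a diagonal of $\cA_{<0}$, and $\alpha(\cD)$ is a diagonal of $\alpha(\cA_{<0})$. After multiplying $\alpha$ by a circuit, we may therefore assume that $\alpha(\cD)=\cD$. Then $\alpha$ agrees on $\cD$ with some $\widehat\varphi$. It remains to see that $\theta=\widehat\varphi^{\,-1}\alpha$, which fixes $\cD$ pointwise, is a layer.

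Identify $\sA$ with $\Z/d$. For a finitely supported $y\in\sA^\Z$, let $U_y\in\cA$ be the operator of adding $y$. Since $\cD$ is maximal abelian, $\theta(U_y)=U_yf_y$ with $f_y\in\cD$ unitary. Put $\omega(y)=f_y(0)$. This function is shift invariant, and $U_yU_x=U_{x+y}$ gives $f_y(x)=\omega(x+y)/\omega(x)$ for finitely supported $x$. So $\theta$ is conjugation by $\omega$ in the faithful representation spanned by such $x$. Let $x^j$ be $x$ with all the coordinates below $j$ replaced by zero. The function
$$u(x)=\omega(x^0)/\omega(x^1)=f_{x^0-x^1}(x^1)$$
depends on finitely many coordinates, so it is a unitary in $\cD$. We have $\omega(x)=\prod_ju(\sigma^jx)$, and therefore $\theta=\lambda_u$.
\end{proof}

\begin{lemma}\label{lem:into}
There is a map $\delta:\QCA_d\to\Aut(\Sigma_d)/\Simp(\Sigma_d)$ which is constant along deformations and satisfies $\delta(\widehat\varphi)=\varphi^{-1}$.
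\end{lemma}

\begin{proof}
To a past $\cP$ attach the edge shift of $I(\cP,T\cP)$, identifying the centres of $\cP$ and $T\cP$ by $T$. To a step $\cP\to\cQ$ attach the arrow $c(R,S)$ of $\mathbf S$, where $R=I(\cP,\cQ)$ and $S=I(\cQ,T\cP)$.

A closed chain of steps gives an identity arrow. We argue as Wagoner does for Markov partitions \cite{W1}. Put $\cP^j=\cP\vee\cA_{<j}$. For a step $\cP\to\cQ$, both $\cQ^j$ and $\cP^{j+1}$ lie between $\cP^j$ and $\cQ^{j+1}$, and $\cQ^{j+1}\subset T\cP^j$. By \eqref{eq:triangle}, the two routes from $\cP^j$ to $\cQ^{j+1}$ give the same arrow. So joining a closed chain with $\cA_{<j}$ and with $\cA_{<j+1}$ gives conjugate arrows. For $j\ll0$ the chain is unchanged, and for $j\gg0$ it is constant.

We may thus define $\delta(\alpha)$ as the arrow of any chain from $\cA_{<0}$ to $\alpha(\cA_{<0})$. The edge shift at both ends is $\Sigma_d$.

Let us compute $\delta$ on classical automata. Let $h:\Sigma_d\to X_A$ be a conjugacy, with $A$ primitive. For paths $\mu,\nu$ on an interval $[a,0)$ with the same endpoints, consider the operator that replaces $\nu$ by $\mu$ in $h(x)$, and kills $x$ if $\nu$ does not occur there. These operators span a $*$-algebra $\cP_h$. It is a past, because $h$ and $h^{-1}$ are sliding block codes. Let $p_i$ be the projection onto the points whose vertex at time $0$ is $i$. It is central in $\cP_h$, and $p_i\cP_h$ has trivial centre because $A$ is primitive.

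If $h'$ is $h$ followed by $c(R,S)$, then $\cP_h\subset\cP_{h'}\subset T\cP_h$, since the coordinates $h'(x)_{<0}$ consist of $h(x)_{<0}$ and the edge $r_0$. Moreover,
$$p_ip'_j\,\cP_{h'}\,p_i\cong p_i\cP_h\otimes M_{R_{ij}}(\mathbb C).$$
So the first inclusion matrix is $R$, and in the same way the second is $S$. Theorem \ref{thm:williams} therefore gives a chain from $\cP_{\id}=\cA_{<0}$ to $\cP_\varphi=\widehat\varphi^{\,-1}(\cA_{<0})$ whose arrow is $\varphi$. Thus $\delta(\widehat\varphi^{\,-1})=\varphi$.

Finally, let $\alpha_n\to\alpha$, all of range at most $r$. It is enough to show that $\delta(\alpha_n)=\delta(\alpha)$ along a subsequence. The pasts
$$\cA_{<0}\vee\alpha_n(\cA_{<j-r})=\cA_{<0}\otimes C_{j,n},\qquad 0\leq j\leq2r,$$
form a chain from $\cA_{<0}$ to $T^r\alpha_n(\cA_{<0})$, with $C_{j,n}\subset\cA_{[0,2r)}$. A matrix algebra has finitely many unitary conjugacy classes of $*$-subalgebras. So along a subsequence $C_{j,n}=u_{j,n}C_ju_{j,n}^*$, with unitaries $u_{j,n}\to1$. The inclusions defining a step pass to the limit. So does the equality $\cA_{<0}\otimes C_{2r,n}=\alpha_n(\cA_{<r})$, because the ranges are bounded. Hence the algebras $\cA_{<0}\otimes C_j$ form a chain from $\cA_{<0}$ to $T^r\alpha(\cA_{<0})$.

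An entry of an inclusion matrix equals $\operatorname{tr}(fq)/\operatorname{tr}(f')$. Here $f$ is a minimal projection of the smaller finite dimensional algebra, $q$ is a minimal central projection of the larger one, and $f'\leq q$ is a minimal projection. These integers converge, so they are eventually equal to those of the limit chain. The remaining $r$ steps, from $T^r\alpha(\cA_{<0})$ back to $\alpha(\cA_{<0})$, contribute $\sigma^{-r}$ for every $\alpha$. Thus $\delta(\alpha_n)=\delta(\alpha)$ for large $n$ in the subsequence.
\end{proof}

Simple automorphisms are layers, and circuits can be deformed to the identity. So we have homomorphisms
$$\Aut(\Sigma_d)/\Simp(\Sigma_d)\to\QCA_d/\Circ_d\to\pi_0\QCA_d .$$
The first is surjective by Lemma \ref{lem:onto}, and the second by definition. Their composition is injective by Lemma \ref{lem:into}. This proves Theorem \ref{thm:components}. \qed

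In particular, the circuits of a full shift are exactly the products of simple automorphisms. So the map $\varphi\times\id$ in Theorem \ref{thm:classical} is such a product, and hence a product of involutions.

\subsection{End of the proof}
We deduce Theorem \ref{thm:main}. If $\alpha\otimes\id^{\otimes k}$ is a circuit, it can be deformed to the identity, so $\ind\alpha=1$.

Conversely, let $\alpha\in\QCA_d$. By Lemma \ref{lem:onto} we may assume that $\alpha=\widehat\varphi$. By Lemma \ref{lem:rho}, $\iota(\varphi)=\prod_{p\mid d}p^{-n_p}$ for some integers $n_p$. Put $s=\prod_ps_p^{n_p}$, so that $\iota(\varphi s^{-1})=1$. By Theorem \ref{thm:classical}, $\varphi s^{-1}\times\id$ is a circuit on $(\sA\times\sA^k)^\Z$ for some $k$. Its quantization $\alpha\widehat s^{\,-1}\otimes\id^{\otimes k}$ is a circuit as well. Therefore
$$\ind\alpha=\ind\widehat s=\prod_{p\mid d}p^{-n_p}=\iota(\varphi).$$
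If $\ind\alpha=1$, all the $n_p$ vanish, $s$ is the identity, and $\alpha\otimes\id^{\otimes k}$ is a circuit. \qed

In sum, the index identifies the direct limit of the groups
$$\pi_0\QCA_d\to\pi_0\QCA_{d^2}\to\pi_0\QCA_{d^3}\to\cdots,$$
where each map adds an idle copy of the chain, with the free abelian group on the prime divisors of $d$.

\end{document}
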